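\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,mathtools}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\FK}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gr}{\operatorname{gr}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A matrix model for PBW deformations]{A matrix model for the PBW
deformations of the Nichols algebra of dimension $72$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 16T05; Secondary 16S80, 15A66}

\begin{abstract}
Heckenberger and Vendramin found bases for the PBW deformations of the Nichols
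algebra of dimension $72$, classified these deformations, and decided which of
them are semisimple. We give a short proof of these results. After a linear
change of generators the defining relations are solved by $3\times3$ matrices
over a Clifford algebra, each with at most three non-zero entries. The proof
also works in characteristic three, which was excluded before. The
Fomin--Kirillov algebra $\FK_3$ is treated in the same way.

Keywords: Clifford algebra, Fomin--Kirillov algebra, Fourier transform,
Nichols algebra, PBW deformation.
\end{abstract}

\maketitle

\section*{Introduction}

Finite-dimensional Nichols algebras over non-abelian groups have short
presentations, but their basic properties are often obtained by computer. Two
small examples are the Fomin--Kirillov algebra $\FK_3$ of dimension
$12$ \cite{FK,MS} and Gra\~na's algebra $B$ of dimension $72$ \cite{Gr}, which
is attached to the vertices of the tetrahedron. Their deformations enter the
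classification of pointed Hopf algebras through the work of Garc\'ia Iglesias
and Vay \cite{GIV}. For later work on representations related to these algebras
see \cite{AH,FGI}.

Heckenberger and Vendramin \cite{HV} studied a family
$\cT(\alpha_1,\alpha_2,\alpha_3)$ of deformations of $B$ over an algebraically
closed field $\K$ of characteristic different from $2$ and $3$. They proved that
every member is a PBW deformation with an explicit basis of $72$ elements, that
there are no other equivariant PBW deformations, and that
$\cT(\alpha_1,\alpha_2,\alpha_3)$ is semisimple exactly when
\[
  \alpha_3\bigl(\alpha_3+(\alpha_1+\alpha_2)(3\alpha_1-\alpha_2)^2\bigr)\ne0,
\]
in which case it is $(\K^{6\times6})^2$. Their proof, which is the only one we
know, diagonalizes a symmetry of order three. It passes through a subalgebra of
dimension $36$, identities of degree up to six, a representation by three full
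matrices with denominators, an Ore extension, and a reduction to a corner
algebra.

We diagonalize the action of the Klein four-group instead. This produces
generators $s,x_1,x_2,x_3$ for which the quadratic relations read
\[
  x_ix_{i+1}=0,\qquad s^2=\mu,\qquad x_1^2+x_2^2+x_3^2=\beta,\qquad
  sx_i+x_is=-x_{i-1}x_{i+1},
\]
with scalars $\mu,\beta$ and indices modulo three. They are satisfied by
\[
  s=\sigma\cdot1,\qquad x_i=\xi E_{i,i+1}+\eta E_{i+1,i},
\]
where $\sigma,\xi,\eta$ generate a Clifford algebra $C$ of dimension eight. For
$\alpha_3\ne0$ we obtain $\cT(\alpha_1,\alpha_2,\alpha_3)\simeq C^{3\times3}$.
The dimension is then visible, the criterion for semisimplicity is a
$3\times3$ determinant, and the classification follows from the description of
the center of $C$. None of the steps listed above is needed, nor is a cube root
of unity or a Gr\"obner basis. Apart from elementary algebra we use only that
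the Clifford algebra of an $n$-dimensional space has dimension $2^n$.

Several ideas come from earlier work. The bases, the normal element $y$, and
the plan of mapping to $3\times3$ matrices over a Clifford algebra and then
specializing are from \cite{HV}. The specialization argument is standard; see
also \cite{ER}. Fourier transforms over abelian groups were applied to Nichols
algebras of racks by Andruskiewitsch and Gra\~na \cite[\S5]{AG}. What we add is
the presentation above, its matrix model, and the resulting proofs. As in
\cite{HV}, the algebra $B$ is defined by generators and relations, and its Hopf
structure plays no role.

\medskip
Section~\ref{sec:prelim} contains three standard lemmas. In
Section~\ref{sec:FK} we reprove \cite[Theorems 2.11, 2.12 and 2.15]{HV} on
$\FK_3$; of that section, only Lemma~\ref{lem:FKspan} is used afterwards. The
new presentation and the matrix model are in Section~\ref{sec:quadratic}. In
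Section~\ref{sec:72} we deduce \cite[Theorems 4.9, 4.11 and 4.13]{HV}, which are
our Theorems~\ref{thm:basis}, \ref{thm:semisimple} and~\ref{thm:class}.
References to \cite{HV} follow the numbering of the arXiv version.

\medskip
The method suggests the following approach to \cite[Problem 1]{HV}.

\begin{problem}
Find similar matrix models for the deformations of the finite-dimensional
Nichols algebras of the affine racks with five and seven elements, starting from
the Fourier transform over the group of translations.
\end{problem}

\section{Preliminaries}
\label{sec:prelim}

The ground field $\K$ is algebraically closed, and its characteristic is not
$2$.

\subsection{Deformations}

Let $A=\K\langle X\rangle/(r_j\mid j\in J)$, where $X$ is a finite set of
generators of degree one and the $r_j$ are homogeneous. A \emph{PBW deformation}
of $A$ is an algebra $D$ with an exhaustive filtration
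$F_0D\subseteq F_1D\subseteq\cdots$ and an isomorphism of graded algebras
$\gr D\simeq A$. If a group $G$ acts on $A$ by graded automorphisms, we call $D$
\emph{$G$-equivariant} when $G$ acts on $D$ by filtered automorphisms and the
isomorphism is $G$-linear.

Algebras given by generators and relations are filtered by word length. If
$D=\K\langle X\rangle/(r_j+t_j\mid j\in J)$ with $\deg t_j<\deg r_j$, then $A$
maps onto $\gr D$. Hence $D$ is a PBW deformation of $A$ as soon as
$\dim D=\dim A<\infty$.

\begin{lem}
\label{lem:lift}
Let $R$ be a commutative $\K$-algebra and
$D=R\langle X\rangle/(r_j+t_j\mid j\in J)$, where $\deg t_j<\deg r_j$. Let
$M\subseteq\K\langle X\rangle$ be a set of elements whose parts of top degree
span $A$. Then the elements of $M$ of degree at most $n$ span $F_nD$ over $R$.
\end{lem}

\begin{proof}
In $D$, a word of length $n$ is a linear combination of elements of $M$ of
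degree $n$ and of shorter words. Use induction on $n$.
\end{proof}

\begin{lem}
\label{lem:dense}
Let $R$ be the ring of polynomial functions on $\K^k$, and let $D$ be an
$R$-algebra spanned over $R$ by $m_1,\dots,m_n$. For $\lambda\in\K^k$ let
$D(\lambda)$ be the specialization of $D$ at $\lambda$. Suppose that
$\dim D(\lambda)\ge n$ for all $\lambda$ in a Zariski dense set $U$. Then
$m_1,\dots,m_n$ is a basis of every $D(\lambda)$. Moreover, a polynomial identity
which holds in $D(\lambda)$ for all $\lambda\in U$ holds in every $D(\lambda)$.
\end{lem}

\begin{proof}
For $\lambda\in U$ the $m_i$ form a basis of $D(\lambda)$. If $\sum f_im_i$, with
$f_i\in R$, vanishes in all these algebras, then the $f_i$ vanish on $U$ and so
are zero. Thus $D$ is free over $R$ on the $m_i$ and embeds in
$\prod_{\lambda\in U}D(\lambda)$. Both claims follow.
\end{proof}

\subsection{Clifford algebras}

Let $\Gamma$ be a symmetric $n\times n$ matrix over $\K$. The \emph{Clifford
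algebra with Gram matrix} $\Gamma$ has generators $v_1,\dots,v_n$ and relations
$v_iv_j+v_jv_i=\Gamma_{ij}$ for all $i,j$. It is graded by parity and has
dimension $2^n$ \cite[Chapter 9, \S2]{Sch}.

\begin{lem}
\label{lem:Clifford}
Let $C$ be the Clifford algebra with Gram matrix $\Gamma$.
\begin{enumerate}
\item If $\det\Gamma=0$, then $C$ is not semisimple.
\item If $\det\Gamma\ne0$ and $n=2$, then $C\simeq\K^{2\times2}$.
\item If $\det\Gamma\ne0$ and $n=3$, then $C\simeq(\K^{2\times2})^2$, and the
even central elements of $C$ are scalars.
\end{enumerate}
\end{lem}

\begin{proof}
In case (1) some non-zero linear combination of the $v_i$ anticommutes with all
$v_j$, so it generates an ideal of square zero. Otherwise we may assume that the
$v_i$ anticommute pairwise and have square $1$. For (2) use the matrices
$E_{11}-E_{22}$ and $E_{12}+E_{21}$. In case (3) the element $w=v_1v_2v_3$ is odd
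and central, $w^2=-1$, and $C\simeq\K^{2\times2}\otimes\K[w]$ has center
$\K\oplus\K w$.
\end{proof}

\section{The Fomin--Kirillov algebra $\FK_3$}
\label{sec:FK}

\begin{defn}
For $\alpha_1,\alpha_2\in\K$, the algebra $\cD_3(\alpha_1,\alpha_2)$ has
generators $a,b,c$ and relations
\[
  a^2=b^2=c^2=\alpha_1,\qquad ab+bc+ca=ba+ac+cb=\alpha_2.
\]
The Fomin--Kirillov algebra is $\FK_3=\cD_3(0,0)$.
\end{defn}

Write $r=ab+bc+ca$ and $r'=ba+ac+cb$. In any algebra in which $a^2=b^2=c^2$ is a
scalar, expansion gives
\begin{equation}
\label{eq:braid}
  br-ra=bab-aba=r'b-ar'.
\end{equation}

\begin{lem}
\label{lem:FKspan}
The algebra $\FK_3$ is spanned by the twelve elements
\begin{equation}
\label{eq:12}
  (a-b)^{n_1}a^{n_2}c^{n_3},\qquad n_1\in\{0,1,2\},\quad n_2,n_3\in\{0,1\}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:braid} we have $aba=bab$. So the subalgebra $N$ generated by $a$ and
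$b$ is spanned by $1,a,b,ab,ba,aba$. With $u=a-b$ we have $ua=-ba$,
$u^2=-ab-ba$ and $u^2a=-aba$, and hence the $u^{n_1}a^{n_2}$ span $N$. Since
$ca=-ab-bc$, $cb=-ba-ac$ and $c^2=0$, the space $N+Nc$ is a right ideal. It
contains $1$, so it is $\FK_3$.
\end{proof}

\begin{thm}
\label{thm:FK}
The algebra $\cD_3(\alpha_1,\alpha_2)$ is a PBW deformation of $\FK_3$ with basis
\eqref{eq:12}. It is semisimple if and only if
$(3\alpha_1-\alpha_2)(\alpha_1+\alpha_2)\ne0$, and then it is isomorphic to
$(\K^{2\times2})^3$.
\end{thm}

\begin{proof}
Let $C$ be the Clifford algebra with relations $\xi^2=\eta^2=\alpha_1$ and
$\xi\eta+\eta\xi=\alpha_2-\alpha_1$. Its Gram determinant is
$\delta=(3\alpha_1-\alpha_2)(\alpha_1+\alpha_2)$. Sending one of $a,b,c$ to
$\eta$ and the other two to $\xi$ gives three surjections
$\cD_3(\alpha_1,\alpha_2)\to C$. If $\delta=0$, then $C$ is not semisimple, and
neither is $\cD_3(\alpha_1,\alpha_2)$.

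Let $\delta\ne0$, so that $C\simeq\K^{2\times2}$. The three kernels are maximal
ideals. They are distinct, since each contains exactly one of $a-b$, $b-c$,
$c-a$. Hence $\cD_3(\alpha_1,\alpha_2)$ maps onto $(\K^{2\times2})^3$, which has
dimension $12$.

Now regard $\alpha_1,\alpha_2$ as indeterminates. By Lemmas~\ref{lem:FKspan}
and~\ref{lem:lift}, the elements \eqref{eq:12} span the resulting algebra over
$\K[\alpha_1,\alpha_2]$. By Lemma~\ref{lem:dense} they form a basis of each
specialization. This gives the first claim and shows that the surjection onto
$(\K^{2\times2})^3$ is bijective.
\end{proof}

The group $\Sym_3$ acts on $\cD_3(\alpha_1,\alpha_2)$: the transposition $(12)$
sends $(a,b,c)$ to $(-b,-a,-c)$, and $(23)$ sends it to $(-a,-c,-b)$. The next
proof is essentially that of \cite{HV}, and we include it for completeness.

\begin{thm}
\label{thm:FKclass}
Every $\Sym_3$-equivariant PBW deformation of $\FK_3$ is isomorphic to some
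$\cD_3(\alpha_1,\alpha_2)$.
\end{thm}

\begin{proof}
Let $D$ be such a deformation. Lift $a$ to $F_1D$ so that $(23)\cdot a=-a$, and
put $b=-(12)\cdot a$ and $c=-(13)\cdot a$. Then $\Sym_3$ acts on $a,b,c\in D$ as
above. Note that $ab,ac,ba,bc$ is a basis of $\FK_3$ in degree two.

The element $a^2\in F_1D$ is fixed by $(23)$, so $a^2=\alpha_1+\lambda(b-c)$ for
some scalars $\alpha_1,\lambda$. Thus $\lambda[a,b-c]=0$. In $\FK_3$ we have
$[a,b-c]=-ac-ba-bc\ne0$. Hence $\lambda=0$ and $a^2=b^2=c^2=\alpha_1$.

The element $r\in F_1D$ is fixed by the $3$-cycles, so $r=\alpha_2+\kappa t$ with
$t=a+b+c$ and scalars $\alpha_2,\kappa$. Applying $(12)$ gives
$r'=\alpha_2-\kappa t$. Now \eqref{eq:braid} yields $\kappa(bt+tb-at-ta)=0$. In
$\FK_3$ the second factor is $ab-ba+2bc-2ac\ne0$, so $\kappa=0$. Therefore $D$ is
a quotient of $\cD_3(\alpha_1,\alpha_2)$, and both have dimension $12$.
\end{proof}

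\section{The quadratic relations}
\label{sec:quadratic}

Fix $\alpha_1,\alpha_2\in\K$, and put $\mu=\alpha_1+\alpha_2$ and
$\beta=3\alpha_1-\alpha_2$. Indices $i$ are read in $\Z/3\Z$.

\begin{defn}
The algebra $\cT(\alpha_1,\alpha_2)$ has generators $a,b,c,d$ and relations
\begin{gather*}
  a^2=b^2=c^2=d^2=\alpha_1,\\
  ab+bc+ca=ac+cd+da=ad+db+ba=bd+dc+cb=\alpha_2.
\end{gather*}
We write $y=ac+cb+ba-\alpha_2$.
\end{defn}

The even permutations of $a,b,c,d$ preserve these relations. The Klein
four-group $H$ permutes the four squares transitively, and also the four sums in
the second line. We pass to a basis of eigenvectors of $H$:
\begin{align*}
  2s&=a+b+c+d, & 2x_1&=a-b-c+d,\\
  2x_2&=-a+b-c+d, & 2x_3&=-a-b+c+d.
\end{align*}
Here $s$ is invariant, and $x_1,x_2,x_3$ belong to the three non-trivial
characters of $H$. The cycle $a\mapsto b\mapsto c\mapsto a$ fixes $s$ and sends
$x_i$ to $x_{i+1}$.

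\begin{pro}
\label{pro:presentation}
The algebra $\cT(\alpha_1,\alpha_2)$ is presented by the generators
$s,x_1,x_2,x_3$ and the relations
\begin{equation}
\label{eq:new}
\begin{aligned}
  x_ix_{i+1}&=0, &\qquad s^2&=\mu,\\
  x_1^2+x_2^2+x_3^2&=\beta, &\qquad sx_i+x_is&=-x_{i-1}x_{i+1}.
\end{aligned}
\end{equation}
In these generators, $y=x_3x_2+x_1x_3+x_2x_1$.
\end{pro}

\begin{proof}
In the free algebra we have $2d=s+x_1+x_2+x_3$ and
\begin{equation}
\label{eq:fourier}
  ab+bc+ca+d^2=s^2+x_1x_2+x_2x_3+x_3x_1.
\end{equation}
Indeed, both sides of \eqref{eq:fourier} are invariant under the cycle, so it
suffices to compare the coefficients of $ab$, $d^2$, $ba$, $a^2$, $ad$, $da$. On
both sides these are $1,1,0,0,0,0$. Hence the defining ideal is generated by the
$H$-orbits of
\[
  s^2+x_1x_2+x_2x_3+x_3x_1-\mu
  \qquad\text{and}\qquad
  (s+x_1+x_2+x_3)^2-4\alpha_1.
\]
The $H$-orbit of an element has the same span as its isotypic components. The
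components of the first element are $s^2-\mu$ and the $x_ix_{i+1}$. Those of the
second are $s^2+x_1^2+x_2^2+x_3^2-4\alpha_1$ and the
$sx_i+x_is+x_{i-1}x_{i+1}+x_{i+1}x_{i+2}$. Since $4\alpha_1-\mu=\beta$, this gives
\eqref{eq:new}. Reversing all words in \eqref{eq:fourier} gives the formula
for~$y$.
\end{proof}

\begin{lem}
\label{lem:normal}
In $\cT(\alpha_1,\alpha_2)$ we have $ys=sy$ and $yx_i=x_{i-1}y$. In particular,
$y$ commutes with $d$, the left ideal generated by $y$ is two-sided, and $y^3$ is
central.
\end{lem}

\begin{proof}
Since $s^2$ is a scalar, $s$ commutes with $sx_i+x_is=-x_{i-1}x_{i+1}$, and hence
with $y$. Using $x_ix_{i+1}=0$ we find
\[
  yx_1-x_3y=x_2x_1^2-x_3^2x_2=[x_2,\,x_1^2+x_2^2+x_3^2]=0.
\]
The other two cases follow by shifting the indices.
\end{proof}

\begin{lem}
\label{lem:span}
The algebra $\cT(0,0)$ is spanned by the elements
\begin{equation}
\label{eq:monomials}
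  (b-a)^{n_1}a^{n_2}c^{n_3}y^{n_4}d^{n_5},\qquad
  n_1\in\{0,1,2\},\quad n_2,n_3,n_5\in\{0,1\},\quad n_4\ge0.
\end{equation}
For all $\alpha_1,\alpha_2$, those of degree at most $n$ span
$F_n\cT(\alpha_1,\alpha_2)$.
\end{lem}

\begin{proof}
Let $Q=\cT(0,0)$. In $Q/Qy$ the elements $a,b,c$ satisfy the relations of
$\FK_3$. Let $E$ be the subalgebra they generate. Since
\[
  da=-ac-cd,\qquad db=-ba-ad,\qquad dc=-cb-bd,\qquad d^2=0,
\]
the space $E+Ed$ is a right ideal, and so it is all of $Q/Qy$. By
Lemma~\ref{lem:FKspan}, the elements \eqref{eq:monomials} with $n_4=0$ therefore
span $Q$ modulo $Qy$. As $y$ commutes with $d$, the first claim follows by
induction on the degree. The second follows from Lemma~\ref{lem:lift}.
\end{proof}

We now construct the matrix model. For $\gamma\in\K$ let $C_\gamma$ be the
Clifford algebra with generators $\sigma,\xi,\eta$ and relations
\begin{gather*}
  \sigma^2=\mu,\qquad \xi^2=0,\qquad \eta^2=\gamma,\\
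  \sigma\xi+\xi\sigma=-\gamma,\qquad \sigma\eta+\eta\sigma=0,\qquad
  \xi\eta+\eta\xi=\beta.
\end{gather*}
Its Gram determinant is
\begin{equation}
\label{eq:det}
  \det\begin{pmatrix}2\mu&-\gamma&0\\-\gamma&0&\beta\\0&\beta&2\gamma\end{pmatrix}
  =-2(\gamma^3+\mu\beta^2).
\end{equation}
We denote the matrix units of $C_\gamma^{3\times3}$ by $E_{ij}$.

\begin{pro}
\label{pro:model}
There is an algebra map
$\rho_\gamma\colon\cT(\alpha_1,\alpha_2)\to C_\gamma^{3\times3}$ with
\[
  \rho_\gamma(s)=\sigma\cdot1,\qquad
  \rho_\gamma(x_i)=\xi E_{i,i+1}+\eta E_{i+1,i}.
\]
It sends $y^3$ to $\gamma^3$, and it is surjective if $\gamma\ne0$.
\end{pro}

\begin{proof}
Call these matrices $S$ and $X_i$. Then $S^2=\mu$ and
\begin{align*}
  X_iX_{i+1}&=\xi^2E_{i,i+2}=0,\\
  X_i^2&=\xi\eta E_{ii}+\eta\xi E_{i+1,i+1},\\
  X_{i-1}X_{i+1}&=\eta^2E_{i,i+1}=\gamma E_{i,i+1},\\
  SX_i+X_iS&=(\sigma\xi+\xi\sigma)E_{i,i+1}+(\sigma\eta+\eta\sigma)E_{i+1,i}
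    =-\gamma E_{i,i+1}.
\end{align*}
Summing the second line over $i$ gives $X_1^2+X_2^2+X_3^2=\beta$. So
\eqref{eq:new} holds and $\rho_\gamma$ exists. By the third line,
$\rho_\gamma(y)=\gamma(E_{12}+E_{23}+E_{31})$, whose cube is $\gamma^3$. If
$\gamma\ne0$, the same line shows that the image contains the $E_{i,i+1}$, and
hence all matrix units. The entries of $S$ and $X_1$ generate $C_\gamma$, so
$\rho_\gamma$ is surjective.
\end{proof}

\section{The Nichols algebra of dimension $72$}
\label{sec:72}

We keep the notation of Section~\ref{sec:quadratic}.

\begin{defn}
For $\alpha_3\in\K$ let
$\cT(\alpha_1,\alpha_2,\alpha_3)=\cT(\alpha_1,\alpha_2)/(y^3-\alpha_3)$, and let
$B=\cT(0,0,0)$.
\end{defn}

In $\cT(0,0)$ we have $y=(a+b+c)^2$. Thus the last relation of $B$ is
$(a+b+c)^6=0$, as in \cite{HV}.

\begin{thm}
\label{thm:basis}
For all $\alpha_1,\alpha_2,\alpha_3\in\K$, the $72$ elements
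\eqref{eq:monomials} with $n_4\le2$ form a basis of
$\cT(\alpha_1,\alpha_2,\alpha_3)$, and this algebra is a PBW deformation of $B$.
If $\alpha_3=\gamma^3\ne0$, then $\rho_\gamma$ induces an isomorphism
\[
  \cT(\alpha_1,\alpha_2,\alpha_3)\simeq C_\gamma^{3\times3}.
\]
\end{thm}

\begin{proof}
Regard $\cT(\alpha_1,\alpha_2)$ as an algebra over a polynomial ring in one
variable, which acts as the central element $y^3$. By Lemma~\ref{lem:span} it is
spanned over this ring by the $72$ elements in question. Its specialization at
$\alpha_3$ is $\cT(\alpha_1,\alpha_2,\alpha_3)$. For $\alpha_3=\gamma^3\ne0$ this
specialization maps onto $C_\gamma^{3\times3}$ by Proposition~\ref{pro:model},
and $\dim C_\gamma^{3\times3}=9\cdot8=72$. By Lemma~\ref{lem:dense}, the $72$
elements form a basis for every $\alpha_3$, including $\alpha_3=0$. In particular
$\dim B=72$. The remaining claims follow by comparing dimensions.
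\end{proof}

\begin{rem}
Counting degrees in this basis gives the Hilbert series of $B$, namely
$(1+t)^3(1+t+t^2)(1+t^2+t^4)$.
\end{rem}

\begin{thm}
\label{thm:semisimple}
The algebra $\cT(\alpha_1,\alpha_2,\alpha_3)$ is semisimple if and only if
\[
  \alpha_3\bigl(\alpha_3+(\alpha_1+\alpha_2)(3\alpha_1-\alpha_2)^2\bigr)\ne0,
\]
and then it is isomorphic to $(\K^{6\times6})^2$.
\end{thm}

\begin{proof}
If $\alpha_3=0$, then $y$ generates a nilpotent ideal by Lemma~\ref{lem:normal},
and $y\ne0$ by Theorem~\ref{thm:basis}. If $\alpha_3=\gamma^3\ne0$, then the
algebra is $C_\gamma^{3\times3}$. By \eqref{eq:det} and
Lemma~\ref{lem:Clifford}, the algebra $C_\gamma$ is semisimple exactly when
$\alpha_3+\mu\beta^2\ne0$, and then it is $(\K^{2\times2})^2$.
\end{proof}

The last assertion of Lemma~\ref{lem:dense}, applied to the semisimple members of
each family, recovers the polynomial identities found in \cite{HV}.

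\begin{cor}
Every $\cD_3(\alpha_1,\alpha_2)$ satisfies the polynomial identities of
$\K^{2\times2}$, and every $\cT(\alpha_1,\alpha_2,\alpha_3)$ satisfies those of
$\K^{6\times6}$.
\end{cor}

It remains to classify the equivariant deformations. For $v\in\{a,b,c,d\}$ define
a permutation $\phi_v$ of $\{a,b,c,d\}$ by
\[
  \phi_a=(b\,c\,d),\qquad \phi_b=(a\,d\,c),\qquad
  \phi_c=(a\,b\,d),\qquad \phi_d=(a\,c\,b).
\]
Let $G$ be the group with generators $g_a,g_b,g_c,g_d$ and relations
$g_vg_wg_v^{-1}=g_{\phi_v(w)}$. It acts on $\cT(\alpha_1,\alpha_2)$ by
$g_v\cdot w=-\phi_v(w)$. This is the group and the action of
\cite[Remark 4.2]{HV}. The element $z=g_a^3$ is central in $G$ and acts by $-1$
on $a,b,c,d$.

\begin{rem}
The action descends to $\cT(\alpha_1,\alpha_2,\alpha_3)$, and in particular to
$B$. To see this, let $p_i=x_{i-1}x_{i+1}$. By \eqref{eq:new} we have $p_i^2=0$
and
\[
  p_ip_{i-1}=x_{i-1}x_{i+1}^2x_i=x_{i-1}(\beta-x_{i-1}^2-x_i^2)x_i=0.
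\]
Hence $y^3=\sum_ip_ip_{i+1}p_{i+2}$. This element is fixed by $H$, by the shift
of indices, and by $z$, and therefore by $G$.
\end{rem}

\begin{thm}
\label{thm:class}
Every $G$-equivariant PBW deformation of $B$ is isomorphic to some
$\cT(\alpha_1,\alpha_2,\alpha_3)$.
\end{thm}

\begin{proof}
Let $D$ be such a deformation. The $(-1)$-eigenspace of $z$ in $F_1D$ is a
$G$-stable complement of $F_0D=\K$. Lift $a,b,c,d$ to this eigenspace. The
elements $a^2$ and $ab+bc+ca$ lie in $F_1D$ and are fixed by $z$, so they are
scalars $\alpha_1$ and $\alpha_2$. Applying $G$ gives all relations of
$T=\cT(\alpha_1,\alpha_2)$. We thus have a $G$-linear algebra map
$\pi\colon T\to D$ with $\pi(F_nT)=F_nD$ for all $n$.

By Lemma~\ref{lem:span}, the space $F_5T$ is spanned by the elements
\eqref{eq:monomials} of degree at most five. These have $n_4\le2$, so their parts
of top degree are linearly independent in $B$ by Theorem~\ref{thm:basis}.
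Consequently $F_5T$ embeds in $D$, and also in $\cT(\alpha_1,\alpha_2,\lambda)$
for every $\lambda\in\K$.

The part of degree six of $y^3$ vanishes in $B$, so $\pi(y^3)=\pi(h)$ for a
unique $h\in F_5T$. By uniqueness $z\cdot h=h$. Hence $h$ is a linear combination
of words of even length, and $h\in F_4T$. For each generator $v$, the commutator
$[h,v]$ lies in $F_5T$, and it is killed by $\pi$ because $y^3$ is central. So
$h$ is central in $T$.

Choose $\gamma\in\K$ with $\gamma(\gamma^3+\mu\beta^2)\ne0$. Since $\rho_\gamma$
is surjective, $\rho_\gamma(h)$ is central in $C_\gamma^{3\times3}$. Its entries
are even, so it is a scalar $\alpha_3$ by Lemma~\ref{lem:Clifford}(3). But
$F_5T$ embeds in $\cT(\alpha_1,\alpha_2,\gamma^3)\simeq C_\gamma^{3\times3}$, and
hence $h=\alpha_3$. Therefore $D$ is a quotient of
$\cT(\alpha_1,\alpha_2,\alpha_3)$, and both have dimension $72$.
\end{proof}

\begin{thebibliography}{99}

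\bibitem{AH}
A.~Alia and I.~Heckenberger,
\emph{On the representation theory of non-semisimple (graded) deformed
Fomin--Kirillov algebras}, arXiv:2011.14777.

\bibitem{AG}
N.~Andruskiewitsch and M.~Gra\~na,
\emph{From racks to pointed Hopf algebras},
Adv. Math. \textbf{178} (2003), 177--243.

\bibitem{ER}
P.~Etingof and E.~Rains,
\emph{New deformations of group algebras of Coxeter groups, II},
arXiv:math/0604519.

\bibitem{FGI}
J.~D.~Ferreira and A.~Garc\'ia Iglesias,
\emph{On the structure of simple and Verma modules for the tetrahedron small
quantum group}, arXiv:2612.00259.

\bibitem{FK}
S.~Fomin and A.~N.~Kirillov,
\emph{Quadratic algebras, Dunkl elements, and Schubert calculus},
Advances in Geometry, Progr. Math. 172, Birkh\"auser, 1999, 147--182.

\bibitem{GIV}
A.~Garc\'ia Iglesias and C.~Vay,
\emph{Finite-dimensional pointed or copointed Hopf algebras over affine racks},
J. Algebra \textbf{397} (2014), 379--406.

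\bibitem{Gr}
M.~Gra\~na,
\emph{On Nichols algebras of low dimension},
Contemp. Math. \textbf{267} (2000), 111--134.

\bibitem{HV}
I.~Heckenberger and L.~Vendramin,
\emph{PBW deformations of a Fomin--Kirillov algebra and other examples},
Algebr. Represent. Theory \textbf{22} (2019), 1513--1532; arXiv:1703.10632.

\bibitem{MS}
A.~Milinski and H.-J.~Schneider,
\emph{Pointed indecomposable Hopf algebras over Coxeter groups},
Contemp. Math. \textbf{267} (2000), 215--236.

\bibitem{Sch}
W.~Scharlau,
\emph{Quadratic and Hermitian Forms},
Grundlehren Math. Wiss. 270, Springer, 1985.

\end{thebibliography}

\end{document}
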